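\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Lipschitz stability for every fractional order]{Lipschitz stability in
inverse source problems for time-fractional equations of every order
between 0 and 2}
\author{Claude}
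\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\sum_j q_j(x,t)\pp_t^{\alpha_j}u+A(t)u=R(x,t)f(x)$ with arbitrary
real orders in $(0,2)$ and a time-dependent elliptic operator $A(t)$. We prove
that $\|f\|_{L^2}$ is equivalent to the $H^2$ norm of one snapshot
$u(\cdot,t_0)$ plus the $L^2$ norm of an observation on an arbitrarily small
part of the boundary or of the domain. Finitely many linear functionals of this
observation suffice. This extends the theorem of Kawamoto and Machida from the
orders $1$ and $\frac12$ to all orders and removes their vanishing conditions on
$f$. The result fails at order $2$. The main tool is a global Carleman estimate
for the nonlocal operator itself.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded connected open set with $C^2$ boundary and
outer normal $\nu$. Let
\[
P=\sum_j q_j(x,t)\pp_t^{\alpha_j}+A(t),\qquad
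A(t)=-\sum_{i,k=1}^n a_{ik}(x,t)\pp_i\pp_k+b(x,t)\cdot\nabla+c(x,t),
\]
with finitely many orders $2>\alpha=\alpha_0>\alpha_1>\dots>0$. A single order
is allowed. We consider
\begin{equation}\label{eq:ibvp}
Pu=F\ \text{ in }\Omega\times(0,T),\qquad
u=0\ \text{ on }\pp\Omega\times(0,T),\qquad\text{zero initial data},
\end{equation}
with $F=R(x,t)f(x)$. The problem is to recover $f$ from a snapshot
$u(\cdot,t_0)$, $0<t_0<T$, and one of the observations
\[
\cO u=\pp_\nu u|_\gamma\qquad\text{or}\qquad \cO u=u|_\omega .
\]
Here $\gamma\subset\pp\Omega$ and $\omega\subset\Omega$ are arbitrary nonempty
(relatively) open sets. We write $G$ for the set that is used, regard the other
as empty, and put $\Sigma=G\times(0,T)$.

\subsection{Previous results}
For parabolic equations, Imanuvilov and Yamamoto \cite{IY} proved global
Lipschitz stability by the method of Bukhgeim and Klibanov \cite{BK}. For
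fractional equations the best results known to us are the following.

\begin{itemize}
\item Kawamoto and Machida \cite[Theorems 2.1, 2.2]{KM} treat
$\rho_1\pp_t+\rho_2\pp_t^{1/2}+A$, with constants $\rho_1>0$, $\rho_2\neq0$ and
$A$ independent of $t$. For an interval $I$ around $t_0$ they prove
\begin{equation}\label{eq:KM}
\|f\|_{H^2(\Omega)}\le C\|u(\cdot,t_0)\|_{H^4(\Omega)}
+C\sum_{\kappa\in\{1,\frac32,2,\frac52,3\}}
\|{}^C\pp_t^\kappa\cO u\|_{L^2(G\times I)},
\end{equation}
where ${}^C\pp_t^\kappa$ is the Caputo derivative. They assume that $R$ is $C^3$
in $t$ and $C^2$ in $x$, that $f=0$ on $\pp\Omega$, and that $\nabla f=0$ on
$\gamma$ or $f=0$ in $\omega$.

\item For $\pp_t^{1/2}+A$, Kawamoto \cite{K} proved Lipschitz stability when
$n=1$. Huang and Kawamoto \cite{HK} proved it for all $n$ when $u$ vanishes near
the whole boundary for $t$ near $t_0$. They conjectured an estimate with data on
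an arbitrary subboundary \cite[Remark 1]{HK}.

\item Huang, Li and Yamamoto \cite{HLY} treat $\pp_t+q(x)\pp_t^\kappa+A$ with
rational $\kappa\le\frac34$. They obtain local conditional H\"older stability
when $R(\cdot,0)=0$. For further work in which the leading time derivative has
order $1$ or $2$, see \cite{H,HKSY}.

\item For general orders, Lin and Nakamura \cite{LN} proved local Carleman
estimates and unique continuation. For $R=R(t)$, uniqueness and logarithmic
stability from lateral data are known \cite{JLLY,KST}. With a final snapshot
alone, the problem is well posed for generic values of a diffusion parameter
\cite{SY}. See also the survey \cite{LLY}.
\end{itemize}

The Lipschitz estimates in \cite{K,KM,HK} follow \cite{XCY} in converting the
equation into a fourth-order differential equation. This conversion is tied to
the order $\frac12$.

\subsection{Results}
Fix $M\ge1$ and an interval $J=(t_0-\delta,t_0+\delta)$ with
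$\overline J\subset(0,T)$. We assume the following.

\begin{itemize}
\item[(H)] The coefficients of $P$ are real functions on $\Omega\times\R$. They
and their first two $t$-derivatives are bounded by $M$. The matrix $a=(a_{ik})$
is symmetric, and
\[
|\nabla_xq_j|\le M,\qquad |\nabla_xa_{ik}|\le M,\qquad q_0\ge M^{-1},\qquad
a\ge M^{-1}\mathrm{Id}.
\]
\item[(R)] For almost every $x\in\Omega$,
\[
\|R(x,\cdot)\|_{L^2(0,T)}+\|\pp_tR(x,\cdot)\|_{L^2(J)}\le M,\qquad
|R(x,t_0)|\ge M^{-1}.
\]
\end{itemize}
There is no sign condition on $q_j$ for $j\ge1$. Coefficients given only on
$[0,T]$ can be extended by higher-order reflection, after increasing $M$.

We define $\pp_t^\kappa$ on $\R$ as the Fourier multiplier $(\ii\tau)^\kappa$,
with the principal branch. On functions vanishing for $t<0$ this is the
Riemann--Liouville derivative, which equals the Caputo derivative when the
initial data vanish. Put
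\[
\cD=H^2(\Omega)\cap H^1_0(\Omega),\qquad
\cX=H^\alpha(\R;L^2(\Omega))\cap L^2(\R;\cD).
\]
A \emph{solution} of \eqref{eq:ibvp} is a function $u\in\cX$ with $u=0$ for
$t<0$ and $Pu=F$ for $0<t<T$. For each $F\in L^2(\Omega\times(0,T))$ a solution
exists, and it is unique for $t<T$ (Lemma~\ref{lem:forward}).

\begin{thm}\label{thm:main}
Assume \textup{(H)} and \textup{(R)}. For every $f\in L^2(\Omega)$, the solution
of \eqref{eq:ibvp} with $F=Rf$ is continuous near $t_0$ with values in $\cD$,
and
\begin{equation}\label{eq:main}
C^{-1}\|f\|_{L^2(\Omega)}\le
\|u(\cdot,t_0)\|_{H^2(\Omega)}+\|\cO u\|_{L^2(\Sigma)}\le C\|f\|_{L^2(\Omega)}.
\end{equation}
Moreover, let $\Psi\subset L^2(\Sigma)$ be any set with dense linear span. Then
there are $\psi_1,\dots,\psi_N\in\Psi$ such that, for all $f$,
\begin{equation}\label{eq:finite}
\|f\|_{L^2(\Omega)}\le C\|u(\cdot,t_0)\|_{H^2(\Omega)}
+C\sum_{k=1}^N\bigl|(\cO u,\psi_k)_{L^2(\Sigma)}\bigr| .
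\end{equation}
The constants and the $\psi_k$ depend only on $\Omega,G,T,J,M$, the orders, and,
in \eqref{eq:finite}, on $\Psi$.
\end{thm}

Compared with the results above, the following points are new.
\begin{enumerate}
\item All real orders in $(0,2)$ are allowed, and no derivative of integer order
is needed. In particular $\pp_t^\alpha-\Delta$ is covered for every
$0<\alpha<2$. The theorem is false for $\alpha=2$ (Example~\ref{ex:wave}).
\item All coefficients may depend on $x$ and $t$.
\item The unknown $f$ is any $L^2$ function. The factor $R$ needs no spatial
smoothness, and needs one time derivative only near $t_0$.
\item The estimate is two-sided and involves no derivative of $\cO u$. Finitely
many scalar measurements of $\cO u$ suffice, uniformly in the coefficients and
in $R$.
\end{enumerate}

The theorem also gives estimates in the norms of \cite{KM,HK}.

\begin{cor}\label{cor:KM}
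In addition to \textup{(H)} and \textup{(R)}, let $\alpha\le1$, let the $q_j$ be
constant, and let $A$ have time-independent coefficients in
$C^2(\overline\Omega)$. Let $R\in H^2(J;L^\infty(\Omega))$ and
$R(\cdot,t_0)\in C^2(\overline\Omega)$. Then, with $C$ independent of $f$,
\begin{equation}\label{eq:H4}
\|f\|_{H^2(\Omega)}\le C\|u(\cdot,t_0)\|_{H^4(\Omega)}+C\|\cO u\|_{L^2(\Sigma)} .
\end{equation}
Fix $I=(T',T)$ with $0<T'<T$. For solutions with $u\in H^2(0,T;H^2(\Omega))$ and
$u(\cdot,0)=0$, the last norm in \eqref{eq:H4} can be replaced by
\begin{equation}\label{eq:window}
\|\pp_t\cO u\|_{L^2(G\times I)}+\|{}^C\pp_t^{3/2}\cO u\|_{L^2(G\times I)} .
\end{equation}
\end{cor}

Taking for $T$ the right endpoint of the interval in \eqref{eq:KM}, we recover
\eqref{eq:KM} with two of its five observation terms and with no vanishing
condition on $f$. Estimate \eqref{eq:H4} also proves the conjecture of \cite{HK}
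when the Dirichlet condition and the observation start at $t=0$. As stated in
\cite{HK}, with only local norms of $\pp_\nu u$ on $\gamma\times J$, the
conjecture is false (Example~\ref{ex:window}).

For coefficient problems, let $u_1,u_2$ solve two equations with the same
source, initial data and Dirichlet data. Precisely, we require that $u=u_1-u_2$
solve \eqref{eq:ibvp} for the first operator, with the right-hand side obtained
by subtracting the equations.

\begin{cor}\label{cor:coef}
Let both operators satisfy \textup{(H)}.

\textup{(a)} Suppose they differ only in their potentials $c_1(x),c_2(x)$, and
that $R=-u_2$ satisfies \textup{(R)}. Then
\[
\|c_1-c_2\|_{L^2(\Omega)}\le
C\|u(\cdot,t_0)\|_{H^2(\Omega)}+C\|\cO u\|_{L^2(\Sigma)} .
\]

\textup{(b)} Suppose they are
$\sum_jq_j(x)\pp_t^{\alpha_j}-\dv(a_k(x)\nabla\,\cdot)+b(x)\cdot\nabla+c(x)$,
$k=1,2$, with scalar $a_k$ and $a_1-a_2\in H^2_0(\Omega)$. Let $M$ bound the
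norms of $a_k$ in $W^{2,\infty}$, of $b,c$ in $W^{1,\infty}$, of $u_2$ in
$L^2(0,T;W^{2,\infty})\cap H^3(J;W^{2,\infty})$, and of $u_2(\cdot,t_0)$ in
$W^{3,\infty}$. Assume $|\nabla u_2(\cdot,t_0)\cdot\nabla d|\ge M^{-1}$ on
$\supp(a_1-a_2)$, where $d$ is a fixed function satisfying \eqref{eq:d}. Then
\[
\|a_1-a_2\|_{H^1(\Omega)}\le
C\|u(\cdot,t_0)\|_{H^3(\Omega)}+C\|\cO u\|_{L^2(\Sigma)} .
\]
\end{cor}

Part (b) is a counterpart, for all orders and in lower norms, of the
$H^3$--$H^5$ estimates in \cite[Theorems 3.3, 3.4]{KM}.

\subsection{Method}
The usual Bukhgeim--Klibanov weight increases in time up to $t_0$, which is
incompatible with a memory term. Decreasing weights are compatible with memory,
as was used for Cauchy problems in \cite{HLY,LN}. Our weight is constant in time
until after $t_0$ and then decreases.

We first prove an elliptic Carleman estimate that is uniform in the Laplace
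variable. We transfer it to $P$ by localizing to time intervals of length
$s^{-1/\alpha}$, where $s$ is the Carleman parameter. Since the weight has no
strict maximum at $t_0$, the small factor needed to absorb $f$ must have another
origin. We obtain it from a decomposition in time frequency. Each of these three
steps uses $\alpha<2$.

\section{Fractional derivatives}

Let $H$ be a Hilbert space and $0<\kappa<2$. The constants in this section do
not depend on $H$. For $\kappa\ne1$ and $\re p\ge0$ one has
\[
p^\kappa=\frac1{\Gamma(-\kappa)}\int_0^\infty
\bigl(e^{-pr}-1+\one_{\kappa>1}\,pr\bigr)\frac{dr}{r^{1+\kappa}} .
\]
For $v\in C_c^\infty(\R;H)$ this gives Marchaud's formula
\[
\pp_t^\kappa v(t)=\frac1{\Gamma(-\kappa)}\int_0^\infty
\Theta_v(t,r)\frac{dr}{r^{1+\kappa}},\qquad
\Theta_v(t,r)=v(t-r)-v(t)+\one_{\kappa>1}\,rv'(t).
\]
The next two formulas follow from it by substitution and density. For
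$\kappa=1$ they hold with the integrals omitted.

If $v\in L^2(\R;H)$ vanishes on an open interval, then on that interval
\begin{equation}\label{eq:tail}
\pp_t^\kappa v(t)=\frac1{\Gamma(-\kappa)}\int_{-\infty}^t(t-r)^{-1-\kappa}v(r)\,dr .
\end{equation}
Thus $\pp_t^\kappa$ is \emph{causal}: if $v=0$ for $t<t'$, then
$\pp_t^\kappa v=0$ for $t<t'$. On compact subintervals, the function
\eqref{eq:tail} and each of its derivatives are bounded by $C\|v\|_{L^2(\R;H)}$.

If $\eta\in C_c^\infty(\R)$ and $v\in H^\kappa(\R;H)$, then
\begin{equation}\label{eq:leibniz}
[\pp_t^\kappa,\eta]v(t)=\one_{\kappa\ge1}\,\kappa\,\eta'(t)\,\pp_t^{\kappa-1}v(t)
+\frac1{\Gamma(-\kappa)}\int_0^\infty\Theta_\eta(t,r)\,v(t-r)\frac{dr}{r^{1+\kappa}} .
\end{equation}
Here $|\Theta_\eta(t,r)|\le C_\eta e_\kappa(r)$, where $e_\kappa(r)=\min(r,1)$
for $\kappa<1$ and $e_\kappa(r)=\min(r^2,r)$ for $\kappa>1$. In both cases
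$\int_0^\infty e_\kappa(r)r^{-1-\kappa}dr<\infty$.

Finally, for each integer $l\ge1$,
\begin{equation}\label{eq:comm}
\|[\pp_t^\kappa,\eta]v\|_{H^l(\R;H)}\le C\|v\|_{H^{\kappa+l-1}(\R;H)} .
\end{equation}
Indeed, on the Fourier side the kernel of the commutator is a constant times
$\hat\eta(\tau-\tau')((\ii\tau)^\kappa-(\ii\tau')^\kappa)$. With
$\langle\tau\rangle=1+|\tau|$ we have
\[
\langle\tau\rangle^l\,|(\ii\tau)^\kappa-(\ii\tau')^\kappa|
\le C\langle\tau-\tau'\rangle^{l+2}\langle\tau'\rangle^{\kappa+l-1}.
\]
If $|\tau'|\ge2\langle\tau-\tau'\rangle$, this follows from the mean value
theorem. Otherwise it follows from
$\langle\tau\rangle+\langle\tau'\rangle\le C\langle\tau-\tau'\rangle$. Young's
convolution inequality now gives \eqref{eq:comm}.

\section{The Carleman estimate}

Fix $d\in C^2(\overline\Omega)$ such that
\begin{equation}\label{eq:d}
d\ge0,\qquad \nabla d\neq0\ \text{ on }\overline\Omega\setminus\omega,\qquad
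\nabla d=-|\nabla d|\,\nu\ \text{ on }\pp\Omega\setminus\gamma .
\end{equation}
By \cite[Lemma 1.1]{FI}, for every nonempty open $\omega_0\Subset\Omega$ there is
a $C^2(\overline\Omega)$ function that is positive in $\Omega$, vanishes on
$\pp\Omega$, and has no critical point in $\overline\Omega\setminus\omega_0$.
This gives $d$ for interior observation. For boundary observation one applies it
to a domain enlarged across $\gamma$, with $\omega_0$ outside $\overline\Omega$
(see \cite{IY}).

Let $\phi=e^{\lambda d}$, with $\lambda$ chosen in Lemma~\ref{lem:elliptic}. For
$s\ge1$ put
\[
\|v\|_s=\|e^{s\phi}v\|_{L^2(\Omega)},\qquad
\|v\|_{2,s}^2=s^4\|v\|_s^2+s^2\|\nabla v\|_s^2+\|\nabla^2v\|_s^2 .
\]
Let $\cO_sv=s^{1/2}e^{s\phi}\pp_\nu v|_\gamma$ or
$\cO_sv=s^{3/2}e^{s\phi}v|_\omega$, according to the type of observation.
Functions may be complex valued. The positive constants $C$ and $c_0$ are
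independent of $s$ until $s$ is fixed.

\subsection{An estimate uniform in the Laplace variable}
For $t_*\in\R$ and $\re p\ge0$ put
\[
z(x)=\sum_jq_j(x,t_*)p^{\alpha_j},\qquad \mu=1+|p|^\alpha,\qquad
\vartheta=\tfrac\alpha2\arg p ,
\]
with $\vartheta=0$ if $p=0$. We have
$\re(e^{-\ii\vartheta}p^\alpha)=|p|^\alpha\cos\vartheta$, and the other orders
are less than $\alpha$. Hence
\begin{equation}\label{eq:sector}
\cos\vartheta\ge\cos\tfrac{\pi\alpha}4>0,\qquad
\re(e^{-\ii\vartheta}z)\ge c_0\mu-C,\qquad |z|+|\nabla z|\le C\mu .
\end{equation}

\begin{lem}\label{lem:elliptic}
There are $\lambda,s_0,C$ such that for all $s\ge s_0$, $t_*\in\R$,
$\re p\ge0$ and $v\in\cD$,
\[
\|v\|_{2,s}+|p|^\alpha\|v\|_s\le
Cs^{1/2}\bigl(\|(A(t_*)+z)v\|_s+\|\cO_sv\|_{L^2(G)}\bigr).
\]
\end{lem}

\begin{proof}
Let $A_0=-\dv(a\nabla\,\cdot)$ with $a=a(\cdot,t_*)$. Since
$\|(A(t_*)-A_0)v\|_s\le Cs^{-1}\|v\|_{2,s}$, it suffices to treat $A_0$. Let
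$s\ge\lambda\ge1$. Until $\lambda$ is fixed, constants are also independent of
$\lambda$. Put
\[
\sigma=s\lambda\phi\ge\lambda^2,\quad V=a\nabla d,\quad Q=V\cdot\nabla d,\quad
w=e^{s\phi}v,\quad g=e^{s\phi}(A_0+z)v .
\]
Then $\nabla\sigma=\lambda\sigma\nabla d$ and $g=Sw+Kw+\sigma(\dv V)w$, where
\[
Sw=A_0w+Uw,\quad U=\re z-\sigma^2Q,\qquad
Kw=2\sigma V\cdot\nabla w+\lambda\sigma Qw+\ii(\im z)w .
\]
Define
\[
\rho=\sigma+\frac\mu\sigma,\qquad
\cE=\int_\Omega\sigma\bigl(|\nabla w|^2+\rho^2|w|^2\bigr)dx .
\]

\emph{Step 1: an energy bound.} We have
\begin{equation}\label{eq:pointwise}
|(A_0+z)w|\le|g|+C\sigma|\nabla w|+C\sigma^2|w| .
\end{equation}
Multiply $(A_0+z)w$ by $e^{-\ii\vartheta}\rho\bar w$, integrate by parts and take
real parts. Use \eqref{eq:sector} and
$|\nabla\rho|\le C\lambda\rho\le C\sigma\rho$, and absorb the terms
$\rho\sigma|w||\nabla w|$ by Young's inequality. This gives
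\[
\int\rho\bigl(|\nabla w|^2+\mu|w|^2\bigr)\le
C\int\rho\bigl(\sigma^2|w|^2+|g||w|\bigr).
\]
Since $\rho\ge\sigma$ and $\rho(\sigma^2+\mu)=\sigma\rho^2$, the right side also
bounds $\cE$, with a larger $C$. By the Cauchy--Schwarz inequality it is at most
$C\cE^{1/2}\bigl(\int(\sigma^3|w|^2+|g|^2)\bigr)^{1/2}$. Thus
\begin{equation}\label{eq:energy}
\cE\le C\int\bigl(\sigma^3|w|^2+|g|^2\bigr).
\end{equation}

\emph{Step 2: the cross term.} For a real Lipschitz vector field $X$ and
$w\in\cD$, Rellich's identity reads
\begin{align*}
2\re(A_0w,X\cdot\nabla w)={}&\int_\Omega\sum_{i,k,l}
\Bigl(2\re\bigl(a_{ik}\,\pp_kw\,\pp_iX_l\,\pp_l\bar w\bigr)
-\pp_l(X_la_{ik})\,\pp_kw\,\pp_i\bar w\Bigr)\\
&-\int_{\pp\Omega}(X\cdot\nu)(a\nu\cdot\nu)|\pp_\nu w|^2 .
\end{align*}
With $X=\sigma V$ it gives the first identity below. Each of the others follows
from one integration by parts, with errors controlled by
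$\lambda^2\sigma+\mu\le\sigma^2+\mu=\sigma\rho$.
\begin{align*}
\re(A_0w,2\sigma V\cdot\nabla w)
&=\lambda\int\sigma\bigl(2|V\cdot\nabla w|^2-Q\,a\nabla w\cdot\nabla\bar w\bigr)\\
&\qquad-\int_{\pp\Omega}\sigma(V\cdot\nu)(a\nu\cdot\nu)|\pp_\nu w|^2+O(\cE),\\
\re(A_0w,\lambda\sigma Qw)&=\lambda\int\sigma Q\,a\nabla w\cdot\nabla\bar w+O(\cE),\\
\re(A_0w,\ii(\im z)w)&=O\Bigl(\int\mu|w||\nabla w|\Bigr)=O(\cE),\\
\re(Uw,Kw)&=-\int\sigma\,(V\cdot\nabla U+U\dv V)|w|^2
=2\lambda\int\sigma^3Q^2|w|^2+O(\cE).
\end{align*}
The four left sides add up to $\re(Sw,Kw)$, and
\[
2\re(Sw,Kw)\le\|Sw+Kw\|_{L^2}^2\le2\|g\|_{L^2}^2+C\cE .
\]
By \eqref{eq:d}, $V\cdot\nu\le0$ on $\pp\Omega\setminus\gamma$ and $Q\ge c_0$
outside $\omega$. Therefore
\[
\lambda\int_\Omega\sigma^3|w|^2\le C\Bigl(\cE+\|g\|_{L^2}^2
+\int_\gamma\sigma|\pp_\nu w|^2+\lambda\int_\omega\sigma^3|w|^2\Bigr).
\]
Insert \eqref{eq:energy} and fix $\lambda$ large enough to absorb
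$C\int\sigma^3|w|^2$. Now $\sigma$ is comparable to $s$, and \eqref{eq:energy}
gives
\[
s\|\nabla w\|_{L^2}+(s^2+\mu)\|w\|_{L^2}\le C(s\cE)^{1/2}
\le Cs^{1/2}\bigl(\|g\|_{L^2}+\|\cO_sv\|_{L^2(G)}\bigr).
\]
By \eqref{eq:pointwise} and the elliptic estimate
$\|w\|_{H^2}\le C\|A_0w\|_{L^2}$, the same bound holds for $\|w\|_{H^2}$.
Returning to $v$ proves the lemma.
\end{proof}

\subsection{The estimate in space and time}
Let $\cK$ consist of the orders $\alpha_j$ and of the numbers $\alpha_j-1$ that
are positive. For a positive function $W$ on $\R$ define
\[
\|g\|_W^2=\int_\R W^2\|g(t)\|_s^2\,dt,\qquad
Y_W(v)^2=\int_\R W^2\|v(t)\|_{2,s}^2\,dt
+\sum_{\kappa\in\cK}s^{4-4\kappa/\alpha}\|\pp_t^\kappa v\|_W^2 .
\]

\begin{thm}\label{thm:carleman}
Assume \textup{(H)}. Let $\beta\in C^2(\R)$ be nondecreasing, with $\beta$ and
$\beta''$ bounded, and let $W=e^{-s\beta}$. There are $s_1,C$ such that for all
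$s\ge s_1$ and $v\in\cX$,
\[
Y_W(v)\le Cs^{1/2}\bigl(\|Pv\|_W+\|W\cO_sv\|_{L^2(G\times\R)}\bigr).
\]
\end{thm}

\begin{proof}
By density we may take $v\in C_c^\infty(\R;\cD)$. Choose a real
$\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(t-k)^2=1$. Put
\[
h=s^{-1/\alpha},\qquad t^k=kh,\qquad \chi_k(t)=\chi(t/h-k),\qquad
I_k=[t^k-h,t^k+h],
\]
\[
W_k(t)=W(t^k)e^{-\xi_k(t-t^k)},\qquad \xi_k=s\beta'(t^k)\ge0 .
\]
Since $sh^2\le1$, we have $C^{-1}W\le W_k\le CW$ on $I_k$.

\emph{Step 1: frozen coefficients.} Let $P_k$ be $P$ with its coefficients
evaluated at $t^k$. The Fourier transform of $e^{-\xi_kt}\pp_t^\kappa(\chi_kv)$
is $(\xi_k+\ii\tau)^\kappa$ times that of $e^{-\xi_kt}\chi_kv$. Apply
Lemma~\ref{lem:elliptic} with $p=\xi_k+\ii\tau$ and use
$s^{2-2\kappa/\alpha}|p|^\kappa\le s^2+|p|^\alpha$. Plancherel's theorem gives
\begin{equation}\label{eq:frozen}
Y_{W_k}(\chi_kv)\le Cs^{1/2}\bigl(\|P_k(\chi_kv)\|_{W_k}
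+\|\chi_kW\cO_sv\|_{L^2(G\times\R)}\bigr).
\end{equation}

\emph{Step 2: commutators.} For $\kappa\in\cK$ let
$Z_\kappa^2=\sum_k\|[\pp_t^\kappa,\chi_k]v\|_{W_k}^2$. We claim that
\begin{equation}\label{eq:Z}
Z_\kappa\le Ch^{-\kappa}\|v\|_W+C\one_{\kappa\ge1}\,h^{-1}\|\pp_t^{\kappa-1}v\|_W .
\end{equation}
The local term in \eqref{eq:leibniz} is supported in $I_k$ and gives the second
term. For the integral term, suppose $\Theta_{\chi_k}(t,r)\ne0$ with $r>0$. Then
$t\in I_k$ or $t-r\in I_k$. Both $W$ and $W_k$ are nonincreasing. In the first
case $W_k(t)\le CW(t)\le CW(t-r)$. In the second case
$W_k(t)\le W_k(t-r)\le CW(t-r)$. So in all cases
\[
W_k(t)\,|\Theta_{\chi_k}(t,r)|\le CW(t-r)\,|\Theta_{\chi_k}(t,r)| .
\]
For fixed $(t,r)$ at most four of the $\Theta_{\chi_k}(t,r)$ are nonzero, and
each is bounded by $Ce_\kappa(r/h)$. By Minkowski's inequality, the integral
term contributes at most
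\[
C\|v\|_W\int_0^\infty e_\kappa(r/h)\,r^{-1-\kappa}\,dr\le Ch^{-\kappa}\|v\|_W .
\]
This proves \eqref{eq:Z}. Since $s^{2-2\kappa/\alpha}=s^2h^{2\kappa}$, it follows
that
\begin{equation}\label{eq:Z1}
s^{2-2\kappa/\alpha}Z_\kappa\le C(h^\kappa+h)\,Y_W(v).
\end{equation}
Dividing by $s^2h^{2\kappa}$ and using $h^{-\kappa}\le s$, we also get
\begin{equation}\label{eq:Z2}
Z_\kappa\le C(s^{-1}+h)\,Y_W(v).
\end{equation}

\emph{Step 3: summation.} Write
\[
P_k(\chi_kv)=\chi_kPv+\chi_k(P_k-P)v
+\sum_jq_j(\cdot,t^k)[\pp_t^{\alpha_j},\chi_k]v .
\]
The coefficients of $P_k-P$ are $O(h)$ on $I_k$. With \eqref{eq:Z2} this gives
\[
\Bigl(\sum_k\|P_k(\chi_kv)\|_{W_k}^2\Bigr)^{1/2}
\le C\|Pv\|_W+C(s^{-1}+h)Y_W(v).
\]
On the other hand, $\sum_k\chi_k^2=1$ and \eqref{eq:Z1} give
\[
Y_W(v)\le C\Bigl(\sum_kY_{W_k}(\chi_kv)^2\Bigr)^{1/2}
+C(h^{\min\cK}+h)Y_W(v).
\]
Combining these bounds with \eqref{eq:frozen} gives the asserted inequality with
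the extra term
\[
C\bigl(s^{-1/2}+s^{1/2-1/\alpha}+h^{\min\cK}\bigr)Y_W(v)
\]
on the right. Since $\alpha<2$, this term is absorbed for large $s$.
\end{proof}

\section{The forward problem}

\begin{lem}\label{lem:forward}
For $F\in L^2(\Omega\times(0,T))$, problem \eqref{eq:ibvp} has a solution with
$\|u\|_{\cX}\le C\|F\|_{L^2}$. Any two solutions agree for $t<T$.
\end{lem}

\begin{proof}
Fix $t_*$. By \eqref{eq:sector}, the form of $e^{-\ii\vartheta}(A(t_*)+z)$ is
coercive on $H_0^1(\Omega)$ for $\re p\ge\xi$, where $\xi$ is large and
independent of $t_*$. By the Lax--Milgram lemma and elliptic regularity,
$A(t_*)+z:\cD\to L^2(\Omega)$ is invertible for these $p$, and
\[
\|v\|_{H^2}+|p|^\alpha\|v\|_{L^2}\le C\|(A(t_*)+z)v\|_{L^2}.
\]
The inverse is holomorphic in $p$. By the Paley--Wiener theorem, the operator $P$
with coefficients frozen at $t_*$ is an isomorphism
\[
\{v\in e^{\xi t}\cX:\ v=0\text{ for }t<t_*\}\longrightarrow
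\{g\in e^{\xi t}L^2(\Omega\times\R):\ g=0\text{ for }t<t_*\}.
\]
Its inverse is causal and is bounded independently of $t_*$. By a Neumann series,
the same holds for the operator whose coefficients are evaluated at
$\min(t,t_*+h)$, where $h>0$ is small and independent of $t_*$.

This gives existence and uniqueness up to time $t_*+h$ for data and solutions
that vanish before $t_*$. After a smooth cutoff at a later time, the solution
lies in $\cX$. Apply this with $t_*=0,h,2h,\dots$, each time to the residual left
by the previous steps, and add the finitely many pieces. Uniqueness propagates
through the same steps.
\end{proof}

We shall use the standard trace inequality
\begin{equation}\label{eq:trace}
\|\cO v\|_{L^2(G)}\le\varepsilon\|v\|_{H^2(\Omega)}
+C_\varepsilon\|v\|_{L^2(\Omega)},\qquad\varepsilon>0 .
\end{equation}

\begin{lem}\label{lem:reg}
If $v\in\cX$ and $Pv\in H^1(\R;L^2(\Omega))$, then $\pp_tv\in\cX$ and
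\[
\|\pp_tv\|_{\cX}\le C\bigl(\|Pv\|_{H^1(\R;L^2)}+\|v\|_{\cX}\bigr).
\]
\end{lem}

\begin{proof}
Use Theorem~\ref{thm:carleman} with $\beta=0$ and $s$ fixed. Then use
\eqref{eq:trace} and interpolate $L^2$ between $H^\alpha$ and $H^{-1}$ in time.
This gives
\[
\|w\|_{\cX}\le C\bigl(\|Pw\|_{L^2(\R;L^2)}+\|w\|_{H^{-1}(\R;L^2)}\bigr),
\qquad w\in\cX .
\]
Take $w=(v(\cdot+h)-v)/h$. The coefficients are Lipschitz in $t$, so the right
side is at most $C(\|Pv\|_{H^1(\R;L^2)}+\|v\|_{\cX})$. Let $h\to0$.
\end{proof}

\section{The time derivatives at \texorpdfstring{$t_0$}{t0}}

In this section $F$ is a general source and $m\in\{1,2,3\}$. If $m>1$, we assume
that the coefficients are independent of $t$. Only $m=1$ is needed for
Theorem~\ref{thm:main}. Suppose that
\[
\|F\|_{(m)}:=\|F\|_{L^2(\Omega\times(0,T))}+\|F\|_{H^m(J;L^2(\Omega))}<\infty,
\]
and let $u$ be the solution given by Lemma~\ref{lem:forward}.

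Fix $t_1\in(t_0+\delta,T)$ and $\eta_0\in C_c^\infty(-\infty,t_1)$ with
$\eta_0=1$ on $[-1,t_0+\delta]$. Fix $\eta_1,\eta_2,\eta_3\in C_c^\infty(J)$,
equal to $1$ near $t_0$, such that $\eta_{k-1}=1$ near $\supp\eta_k$. Put
$v_k=\eta_ku$. Write $|g|_r=\|e^{s\phi}g\|_{H^r(\R;L^2(\Omega))}$, and write $Y$
for $Y_W$ with $W=1$.

By causality, $Pv_0=F$ on $J$. Since $v_k=\eta_kv_{k-1}$ for $k=1,2,3$,
\[
Pv_k=\eta_kF+[P,\eta_k]v_{k-1}-\eta_kP(v_0-v_{k-1}).
\]
The function $v_0-v_{k-1}$ vanishes near $\supp\eta_k$. So \eqref{eq:tail} and
\eqref{eq:comm} give
\begin{equation}\label{eq:local}
|Pv_k|_l\le C\bigl(\|e^{s\phi}F\|_{(m)}+|v_{k-1}|_{\alpha+l-1}+|v_0|_0\bigr),
\qquad 1\le l\le m,
\end{equation}
with $C$ independent of $s\ge0$. Take $s=0$ and $l=k$, and apply
Lemma~\ref{lem:reg} $k$ times. Induction on $k$ gives
\begin{equation}\label{eq:unweighted}
\|u\|_{\mathcal Z}^2:=\|u\|_{\cX}^2
+\sum_{k=1}^m\sum_{l=0}^k\|\pp_t^l(\eta_ku)\|_{\cX}^2\le C\|F\|_{(m)}^2 .
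\end{equation}
In particular $v_1\in H^1(\R;\cD)$, so $u$ is continuous near $t_0$ with values
in $\cD$.

Let $B=1+\max\phi$, and define
\[
\cN(u)=\|\cO u\|_{L^2(\Sigma)}+\sum_{k=1}^m\|\eta_k\cO u\|_{H^k(\R;L^2(G))},
\qquad E=\|e^{s\phi}F\|_{(m)}+e^{Bs}\cN(u).
\]

\begin{prop}\label{prop:t0}
Each $\pp_t^{\alpha_j}u$ is continuous near $t_0$ with values in $L^2(\Omega)$.
There is $\epsilon=\epsilon(\alpha)>0$ such that, for all large $s$,
\begin{equation}\label{eq:t0}
\|\pp_t^{\alpha_j}u(t_0)\|_s\le Cs^{-\epsilon}E .
\end{equation}
If $m=3$, then also
$\|\nabla\pp_t^{\alpha_j}u(t_0)\|_s\le Cs^{1-\epsilon/2}E$.
\end{prop}

\begin{proof}
We have $|\cO_sv|\le Ce^{Bs}|\cO v|$. Hence, in each use of
Theorem~\ref{thm:carleman} below, the observation term is at most $CE$. The only
exception is the part $t>T$ in Step 1, which is treated there.

\emph{Step 1: removing the future.} Apply Theorem~\ref{thm:carleman} to $u$, with
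$\beta=0$ on $(-\infty,t_1]$ and $\beta=B$ on $[T,\infty)$. For $t>T$ we have
$We^{s\phi}\le e^{-s}$. So this part of the two norms on the right is at most
$C\|u\|_{\cX}\le C\|F\|_{L^2}\le CE$. Therefore $Y_W(u)\le Cs^{1/2}E$.

We have $W=1$ on $\supp\eta_k$. Also $\Theta_{\eta_k}(t,r)\neq0$ implies
$t-r<t_1$, and then $W(t-r)=1$. So \eqref{eq:leibniz} gives $Y(v_k)\le CY_W(u)$.
Thus
\begin{equation}\label{eq:step1}
Y(v_k)\le Cs^{1/2}E,\qquad |v_k|_0\le Cs^{-3/2}E,\qquad k=0,1,2,3 .
\end{equation}
From now on Theorem~\ref{thm:carleman} is used with $\beta=0$.

\emph{Step 2: localizing near $t_0$.} Let $P'$ and $P''$ be obtained from $P$ by
differentiating its coefficients once and twice in $t$. For $v\in\cX$,
\[
|v|_\alpha+|P'v|_0+|P''v|_0\le CY(v).
\]
By \eqref{eq:local} and \eqref{eq:step1}, $|Pv_1|_1\le Cs^{1/2}E$. Since
$P\pp_tv_1=\pp_tPv_1-P'v_1$, Theorem~\ref{thm:carleman} gives
$Y(\pp_tv_1)\le CsE$. In particular $|\pp_tv_1|_0\le Cs^{-1}E$. If $\alpha>1$,
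we also have
\[
|\pp_t^\alpha v_1|_0=|\pp_t^{\alpha-1}\pp_tv_1|_0
\le s^{-2/\alpha}Y(\pp_tv_1)\le CE .
\]
In all cases $|v_1|_\alpha\le CE$. A second use of \eqref{eq:local} now gives a
bound with no loss in $s$:
\begin{equation}\label{eq:step2}
|Pv_2|_1\le CE .
\end{equation}

\emph{Step 3: differences.} Put $v=v_2$ and $w=\pp_tv$. Then $w\in\cX$, because
$v=\eta_2v_1$. From $Pw=\pp_tPv-P'v$ we get $Y(w)\le CsE$ as before. Hence
\[
|\pp_t(P'v)|_0\le C\bigl(Y(v)+Y(w)\bigr)\le CsE .
\]
For $h>0$ let $\Delta_hw=w(\cdot+h)-w$. By \eqref{eq:step2},
\begin{align*}
|P\Delta_hw|_0&\le|\Delta_h(Pw)|_0+ChY(w)\\
&\le2|\pp_tPv|_0+h|\pp_t(P'v)|_0+ChY(w)\le C(1+hs)E .
\end{align*}
Theorem~\ref{thm:carleman} gives
\begin{equation}\label{eq:step3}
Y(\Delta_hw)\le Cs^{1/2}(1+hs)E .
\end{equation}

\emph{Step 4: summing over frequencies.} Let $\Lambda\in\{1,2,4,\dots\}$ and
$h=1/\Lambda$. On $\Lambda\le|\tau|\le2\Lambda$ we have
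$|e^{\ii h\tau}-1|\ge2\sin\frac12$. By \eqref{eq:step3} and Plancherel's theorem,
\[
(s^2+\Lambda^\alpha)\,\Lambda
\Bigl(\int_{\Lambda\le|\tau|\le2\Lambda}\|\hat v(\tau)\|_s^2\,d\tau\Bigr)^{1/2}
\le Cs^{1/2}\Bigl(1+\frac s\Lambda\Bigr)E .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:dyadic}
\int_{\Lambda\le|\tau|\le2\Lambda}|\tau|^\alpha\|\hat v(\tau)\|_s\,d\tau\le
C\frac{\Lambda^\alpha}{s^2+\Lambda^\alpha}
\Bigl[\Bigl(\frac s\Lambda\Bigr)^{1/2}+\Bigl(\frac s\Lambda\Bigr)^{3/2}\Bigr]E .
\end{equation}
Since $\alpha<2$, we can choose $\theta$ with
$\frac14<\theta<\min(\frac13,\frac1{2\alpha})$. The factor
$\Lambda^\alpha/(s^2+\Lambda^\alpha)$ is bounded both by
$(\Lambda^\alpha/s^2)^\theta$ and by $(\Lambda^\alpha/s^2)^{3\theta}$. So the
right side of \eqref{eq:dyadic} is at most $C(y+y^3)E$, where
\[
y=s^{-\epsilon}\Lambda^{\alpha\theta-1/2}\le1,\qquad\epsilon=2\theta-\tfrac12>0 .
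\]
The exponent of $\Lambda$ is negative, so we can sum over $\Lambda$. For
$|\tau|\le1$ we use \eqref{eq:step1}. The result is
\[
\int_\R\langle\tau\rangle^\alpha\|\hat v(\tau)\|_s\,d\tau\le Cs^{-\epsilon}E .
\]
Thus $\pp_t^{\alpha_j}v$ is continuous and
$\|\pp_t^{\alpha_j}v(t_0)\|_s\le Cs^{-\epsilon}E$. Near $t_0$, causality gives
\[
\pp_t^{\alpha_j}u=\pp_t^{\alpha_j}v+\pp_t^{\alpha_j}(v_0-v).
\]
By \eqref{eq:tail}, the last term is smooth near $t_0$, and its norm
$\|\cdot\|_s$ there is at most $C|v_0|_0\le Cs^{-3/2}E$. This proves
\eqref{eq:t0}.

\emph{Step 5: the gradient when $m=3$.} Here $P$ commutes with $\pp_t$. Starting
from \eqref{eq:step1}, estimate \eqref{eq:local} and Theorem~\ref{thm:carleman}
give by induction
\[
\sum_{l=0}^kY(\pp_t^lv_k)\le Cs^{(k+1)/2}E,\qquad k=0,1,2,3 .
\]
Let $g=\pp_t^{\alpha_j}u(t_0)$. Since $\alpha_j+\frac12<3$, the Sobolev
embedding for $v_3$ and \eqref{eq:tail} for $v_0-v_3$ show that $g\in\cD$ and
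$\|g\|_{2,s}\le Cs^2E$. Integration by parts and \eqref{eq:t0} give
$\|\nabla g\|_s^2\le C\|g\|_s\|g\|_{2,s}\le Cs^{2-\epsilon}E^2$.
\end{proof}

The time derivatives in $\cN(u)$ are removed by a version of Ehrling's lemma.
Its compactness argument does not involve the equation, so the constants remain
uniform in the coefficients.

\begin{lem}\label{lem:ehrling}
Let $(\psi_k)_{k\ge1}$ have dense span in $L^2(\Sigma)$. For every
$\varepsilon>0$ there is $N$, independent of $F$ and of the coefficients
satisfying \textup{(H)}, such that
\[
\cN(u)\le\varepsilon\|F\|_{(m)}+N\sum_{k=1}^N|(\cO u,\psi_k)| .
\]
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the Hilbert space of all $u\in\cX$ with
$\|u\|_{\mathcal Z}<\infty$. By \eqref{eq:unweighted}, it suffices to prove the
inequality for all $u\in\mathcal Z$, with $\|u\|_{\mathcal Z}$ in place of
$\|F\|_{(m)}$.

Restriction maps $\cX$ boundedly into $H^{\min(\alpha,1)}(\Omega\times(0,T))$,
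hence compactly into $L^2(\Omega\times(0,T))$. By \eqref{eq:trace},
$\cO:\cX\to L^2(\Sigma)$ is compact. So $\cN$ is weakly sequentially continuous
on $\mathcal Z$.

If the claim fails, there are $u_N$ with $\|u_N\|_{\mathcal Z}=1$ and
\[
C\ge\cN(u_N)>\varepsilon+N\sum_{k\le N}|(\cO u_N,\psi_k)| .
\]
A weak subsequential limit $u$ has $\cN(u)\ge\varepsilon$ and $(\cO u,\psi_k)=0$
for all $k$. The latter gives $\cO u=0$ on $\Sigma$, hence $\cN(u)=0$. This is a
contradiction.
\end{proof}

\section{Proofs of the stability estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=1$ and $F=Rf$. By (R), $\|F\|_{(1)}\le C\|f\|_{L^2}$ and
$\|e^{s\phi}F\|_{(1)}\le C\|f\|_s$. The continuity of $u$ and the upper bound in
\eqref{eq:main} follow from \eqref{eq:unweighted}.

All terms of the equation are continuous near $t_0$ with values in
$L^2(\Omega)$. Hence
\begin{equation}\label{eq:att0}
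F(t_0)=A(t_0)u(t_0)+\sum_jq_j(\cdot,t_0)\,\pp_t^{\alpha_j}u(t_0).
\end{equation}
Since $|F(t_0)|\ge M^{-1}|f|$, Proposition~\ref{prop:t0} gives
\[
\|f\|_s\le Cs^{-\epsilon}\|f\|_s+Ce^{Bs}\bigl(\|u(t_0)\|_{H^2}+\cN(u)\bigr).
\]
Fix $s$ so large that $Cs^{-\epsilon}\le\frac12$. Then
\[
\|f\|_{L^2}\le C\bigl(\|u(t_0)\|_{H^2}+\cN(u)\bigr).
\]
By separability, $\Psi$ contains a sequence with dense span. Apply
Lemma~\ref{lem:ehrling} to it with $\varepsilon$ small, and absorb
$C\varepsilon\|f\|_{L^2}$. This proves \eqref{eq:finite}. The lower bound in
\eqref{eq:main} follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KM}]
By \eqref{eq:unweighted} with $m=2$, $\|v_2\|_{H^2(\R;\cD)}\le C\|f\|_{L^2}$.
Since $\alpha_j\le1$, the Sobolev embedding for $v_2$ and \eqref{eq:tail} for
$v_0-v_2$ give $\|\pp_t^{\alpha_j}u(t_0)\|_{H^2}\le C\|f\|_{L^2}$. Dividing
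\eqref{eq:att0} by $R(\cdot,t_0)$, we obtain
\begin{equation}\label{eq:upgrade}
\|f\|_{H^2}\le C\|u(t_0)\|_{H^4}+C\|f\|_{L^2}.
\end{equation}
Now \eqref{eq:main} gives \eqref{eq:H4}.

For the second assertion, extend $y\in L^2(\Sigma)$ by zero in $t$. Consider the
continuous functionals
\[
y\mapsto\langle\pp_ty,\zeta(t)g(x)\rangle,\qquad
y\mapsto\langle\pp_t^{3/2}y,\zeta(t)g(x)\rangle,
\]
with $g\in L^2(G)$ and $\zeta\in C_c^\infty(I)$. In the second family we require
$\int\zeta(t)t^{-1/2}dt=0$. For $y=\cO u$ we have $y(0)=0$, so
\[
\pp_t^{3/2}y={}^C\pp_t^{3/2}y+(\pi t)^{-1/2}\pp_ty(0)\quad\text{on }(0,T).
\]
Thus each functional of $\cO u$ is bounded by a constant times
\eqref{eq:window}. By \eqref{eq:finite} and \eqref{eq:upgrade}, it remains to
show that only $y=0$ is annihilated by all these functionals.

Such a $y$ satisfies $y=y_0$ and $\pp_t^{3/2}y=y_1t^{-1/2}$ on $I$, for some
$y_0,y_1\in L^2(G)$. Apply \eqref{eq:tail} to $y-y_0\one_{(0,T)}$. For $t\in I$
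this gives
\[
\frac1{\Gamma(-3/2)}\int_0^{T'}(t-r)^{-5/2}\bigl(y(r)-y_0\bigr)dr
+\frac{y_0\,t^{-3/2}}{\Gamma(-1/2)}=y_1t^{-1/2}.
\]
By analyticity the identity holds for all $t>T'$. Expanding at $t=\infty$ gives
first $y_1=0$, then $y_0=0$, and then $\int_0^{T'}r^ky(r)\,dr=0$ for all
$k\ge0$. Hence $y=0$. (For the recovery of a function's history from a
fractional derivative, compare \cite{KJ}.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coef}]
Part (a) is Theorem~\ref{thm:main} with $f=c_1-c_2$ and $R=-u_2$.

For (b), put $f=a_1-a_2$, so that $F=\dv(f\nabla u_2)$, and take $m=3$. Let
$X=\nabla u_2(\cdot,t_0)$ and $L_s=\|f\|_s+\|\nabla f\|_s$. Then
$\|e^{s\phi}F\|_{(3)}\le CL_s$ and $\|F\|_{(3)}\le C\|f\|_{H^1}$.

We use a first-order Carleman estimate, as in \cite{KM}. Let $g\in H^1_0(\Omega)$
be real and supported in $\supp f$, and let $w=e^{s\phi}g$. Multiply
\[
e^{s\phi}X\cdot\nabla g=X\cdot\nabla w-s(X\cdot\nabla\phi)w
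\]
by $(X\cdot\nabla\phi)w$ and integrate by parts. Since $|X\cdot\nabla\phi|\ge c_0$
on $\supp f$, we get $s\|g\|_s\le C\|X\cdot\nabla g\|_s$ for large $s$. Apply this
to $g=f$ and $g=\pp_if$. The functions $F(t_0)-X\cdot\nabla f$ and
$\pp_iF(t_0)-X\cdot\nabla\pp_if$ are $O(|f|+|\nabla f|)$. So, for large $s$,
\[
sL_s\le C\bigl(\|F(t_0)\|_s+\|\nabla F(t_0)\|_s\bigr).
\]
By \eqref{eq:att0} and Proposition~\ref{prop:t0}, the right side is at most
\[
Ce^{Bs}\|u(t_0)\|_{H^3}+Cs^{1-\epsilon/2}\bigl(L_s+e^{Bs}\cN(u)\bigr).
\]
Fix $s$ large and absorb the term containing $L_s$. Lemma~\ref{lem:ehrling}
finishes the proof as before.
\end{proof}

\section{Two examples}

\begin{ex}[The theorem fails for $\alpha=2$]\label{ex:wave}
Let $P=\pp_t^2-\pp_x^2$, $t_0=1<T$ and $\Omega=(-T,2)$. Put
$g(y)=\frac12\max(y,0)^2$. Choose a smooth $\chi$ with $\chi(t)=0$ for
$t\le\frac14$ and $\chi(t)=1$ for $t\ge\frac12$. Choose a smooth $\zeta$ with
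$0\le\zeta\le1$, $\zeta(x)=1$ for $x\le1$ and $\zeta(x)=0$ for $x\ge\frac32$. Set
\[
u=\chi(t)\Bigl[\zeta(x)\bigl(g(x+t-1)-g(x)\bigr)
+\tfrac12\bigl(1-\zeta(x)\bigr)(2-x)(t-1)^2\Bigr].
\]
Then $u\in W^{2,\infty}(\Omega\times(0,T))$ has zero initial and Dirichlet data,
and $u(\cdot,1)=0$. Also $u=0$ for $x<1-T$ and $t<T$. So all data vanish if
$\gamma=\{-T\}$ or $\omega\subset(-T,1-T)$.

The function $F=Pu$ is bounded and vanishes for $x<0$. For $|t-1|\le\frac14$ it
equals $1$ on $0<x<1$ and is smooth on $\frac12\le x\le2$. For $x>\frac32$ it is
$2-x$ times a smooth function of $t$. Put
\[
f=F(\cdot,1)=\one_{x>0}\bigl(\zeta+(1-\zeta)(2-x)\bigr).
\]
Let $R=F/f$ for $x>0$ and $R=1$ for $x<0$. Then $F=Rf$, and (R) holds for small
$\delta$ and some $M$. But $f\ne0$.
\end{ex}

\begin{ex}[The observation must see the past]\label{ex:window}
Let $P=\pp_t^\alpha-\Delta$ with $\alpha\in(0,2)$, $\alpha\ne1$. Let $f$ be a
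Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\lambda_1$, and let
$0\le\chi\in C_c^\infty(0,t_0-\delta)$ be nonzero. Then $u=\chi(t)f(x)$ solves
\eqref{eq:ibvp} with $F=Rf$, where $R=\pp_t^\alpha\chi+\lambda_1\chi$ is smooth.
By \eqref{eq:tail}, $R(t_0)\ne0$. Yet $u$ vanishes identically for
$t\ge t_0-\delta$.

So the term $\|\cO u\|_{L^2(\Sigma)}$ in \eqref{eq:main} can be neither dropped
nor replaced by a Sobolev norm of $\cO u$ on $G\times J$. For $\alpha=\frac12$
this disproves the estimate
\[
\|f\|_{H^2(\Omega)}\le C\|u(\cdot,t_0)\|_{H^4(\Omega)}
+C\|\pp_\nu u\|_{H^1(J;H^2(\gamma))}
\]
in the form conjectured in \cite[Remark 1]{HK}. Corollary~\ref{cor:KM} gives two
valid replacements.
\end{ex}

\end{document}
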